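\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\tSeg}{2\text{-}\mathrm{Seg}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
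\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{const}[prop]{Construction}
\newtheorem{rmk}[prop]{Remark}

\title{Algebras in spans via two adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stern's theorems that algebras in $\Span(\C)$ are equivalent to 2-Segal simplicial objects in $\C$, and Calabi-Yau algebras to 2-Segal cyclic objects. Both follow from the same two adjunctions between ordinary categories of paths in graphs.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{2-Segal objects and multiplication}

Let $\C$ be an $\infty$-category with finite limits. Restricting a simplex to its spine and to its long edge gives, for any simplicial object $X$ in $\C$, spans
\[
X_1\times\cdots\times X_1\longleftarrow X_n\longrightarrow X_1 .
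\]
They compose like the $n$-ary products of an associative algebra when $X$ is \emph{2-Segal} in the sense of Dyckerhoff and Kapranov \cite{DK}, or a \emph{decomposition space} in the sense of G\'alvez-Carrillo, Kock and Tonks \cite{GKT}. We always include unitality in this condition. Algebras in spans were built from 2-Segal objects in \cite{DK}, and Penney \cite{Penney} characterized the 2-Segal condition as the associativity of a lax algebra. The classification is due to Stern \cite{Stern}.

\begin{theorem}[Stern]\label{intro1}
Algebras in $\Span(\C)$ and 2-Segal simplicial objects in $\C$ form equivalent $\infty$-categories.
\end{theorem}

The precise statement is Theorem \ref{thm:alg}. As in \cite{Stern}, a morphism of algebras is a natural transformation between the underlying diagrams in $\C$. G\"odicke \cite{Godicke} has since treated bimodules and morphisms that are themselves spans, and Marx and Mehta \cite{MM} have given a direct treatment of 2-Segal sets.

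\subsection*{Cyclic objects and traces}

A Calabi-Yau algebra is an algebra with a cyclically invariant trace whose associated pairing is non-degenerate \cite[Example 4.2.8]{LurieTFT}. In spans, the trace of a product of $n+1$ elements is an object lying over $X_1^{n+1}$. Non-degeneracy identifies this object with $X_n$, which thereby acquires the rotations of an $(n+1)$-gon.

\begin{theorem}[Stern]\label{intro2}
Calabi-Yau algebras in $\Span(\C)$ and 2-Segal cyclic objects in $\C$ form equivalent $\infty$-categories.
\end{theorem}

The precise statement is Theorem \ref{thm:cy}. We prove it from the definition by cyclic traces, which is also the definition in \cite[\S1.2]{Stern}. Stern goes on to re-encode this definition by a category $\Ass_\CY$, and that step needs a correction in arity zero. In \S\ref{sec:asscy} we show that the re-encoded theorem holds if empty cyclic orders are omitted, and that the comparison functor fails to be an equivalence if they are kept.

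\subsection*{The argument and its sources}

An algebra in spans is a diagram in $\C$ indexed by morphisms $f\colon T\to S$ together with a set of outputs of $f$. The problem is to extract a coherent simplicial object from it. Stern localizes the indexing categories onto auxiliary categories $\Delta^\star$ and $\Lambda^\star$ of tuples. To do so he verifies a criterion of Walde \cite{Walde}, constructing universal objects in fibers and slices separately in the linear and cyclic cases.

We first discard everything except single outputs, and regard $T$ as a graph: a line, a rose or a cycle. An output of $f$ determines a path in $T$, and a path has a length:
\[
\left\{\substack{\text{morphisms } T\to S\\ \text{with an edge of } S}\right\}
\xrightarrow{\ \rho\ }
\left\{\substack{\text{graphs } T \text{ with a path}\\ \text{repeating no edge}}\right\}
\xrightarrow{\ \ell\ }\Delta^\op .
\]
For fixed $T$, the functor $\rho$ has a fully faithful right adjoint, which collapses the path to one edge. The functor $\ell$ also has one, given by the universal path of length $k$. These two observations (Proposition \ref{prop:adj}) replace the categories of tuples and both localization arguments. For lines and roses they give Theorem \ref{intro1}. For cycles they turn a trace on $X$ into a cyclic object $Y$ with a simplicial map $Y\to X$. The trace is non-degenerate exactly when this map is invertible, which gives Theorem \ref{intro2}.

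The plan of localizing the indexing category is Stern's, and $\ell\rho$ is his functor restricted to single outputs. Related descriptions of $\Delta$ and $\Lambda$ are due to Walde \cite{Walde}, as localizations of categories of trees, and to Burkin \cite{Burkin}, as twisted arrow categories of operads and cyclic operads. The principle that localizations can be formed fiberwise is due to Hinich \cite{Hinich}; we derive the case we need from \cite{GHN}. From \cite{Stern} we take only definitions.

\section{The ingredients: graphs, spans, and algebras}

\subsection{Lines, roses, and cycles}

Graphs are finite and directed. Paths are concatenated from left to right, there is an empty path at each vertex, and $|w|$ is the length of $w$. We write $s\in S$ or $s\in w$ if $s$ is an edge of the graph $S$ or of the path $w$. A \emph{trail} is a path that repeats no edge.

\begin{defn}
A \emph{morphism} $f\colon T\to S$ is a functor $f^*$ from the category of paths in $S$ to that of paths in $T$, such that each edge of $T$ occurs at most once in the paths $f^*s$, $s\in S$, taken together. It is \emph{active} if each edge occurs exactly once, and \emph{inert} if every $f^*s$ has length one.
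\end{defn}

The functor $f^*$ preserves trails. Sending the edges of $f^*s$ to $s$, and all remaining edges to a base point, defines a functor to the category $\Fin_*$ of finite pointed sets. The letter $B$ will denote one of the following three categories.
\begin{itemize}
\item The \emph{lines} $0\to1\to\cdots\to k$, $k\geq0$, with all morphisms. This is $\Delta^\op$.
\item The \emph{roses}, or graphs with one vertex, with all morphisms. This is the associative operad $\Ass\to\Fin_*$: the word $f^*s$ lists the fiber over $s$ in order.
\item The oriented \emph{cycles} with at least one edge, with the active morphisms. We call this category $\Cyc$.
\end{itemize}
Active morphisms of cycles are the functors of degree one, so $\Cyc\simeq\Lambda^\op$ by a standard description of the cyclic category (cf.\ \cite{Drinfeld}). A cyclic object is thus a functor on $\Cyc$. On edges, a morphism of $\Cyc$ is a map of non-empty cyclically ordered sets; this is the self-duality of $\Lambda$. Identifying all vertices gives the functor $\Cyc\to\Ass$ that defines the cyclic bar construction.

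\begin{const}[Standard trails]\label{const:j}
Let $j[k]\in B$ be the line with $k$ edges, the rose with edges $1,\dots,k$, or the cycle obtained from that line by adding a \emph{closing edge} $k\to0$. It contains an evident trail $w_k$ of length $k$. Then
\begin{equation}\label{eq:rep}
\operatorname{Hom}_B(T,j[k])\cong\{\text{trails in $T$ cut into $k$ paths } p_1\cdots p_k\},
\end{equation}
where for $k=0$ the right side is the set of empty paths. Indeed, $p_i$ is the image of the $i$th edge of $w_k$, and a closing edge must go to the \emph{complementary trail}, which completes $p_1\cdots p_k$ to one full turn.

Cutting a trail $w$ into its edges gives $r_w\colon T\to j[|w|]$, which is inert for lines and roses. Leaving $w_k$ in one piece gives $a_k\colon j[k]\to j[1]$. More generally, a monotone map $[k']\to[k]$ marks out $k'$ consecutive pieces of $w_k$, so $j$ is a functor $\Delta^\op\to B$. For cycles it is the usual inclusion $\Delta^\op\to\Lambda^\op$.
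\end{const}

\begin{const}[Collapsing a trail]
For a trail $w$ in $T\in B$, let $T/w\in B$ be the result of replacing $w$ by a single edge $e_w$. In a rose, delete the loops of $w$ and add a new one. In a line or a cycle, erase the interior vertices of $w$ or, if $w$ is empty, split its vertex into two joined by $e_w$. The \emph{collapse} $c_w\colon T\to T/w$ has $c_w^*e_w=w$ and fixes the other edges. By \eqref{eq:rep}, the following square commutes:
\begin{equation}\label{eq:collapse}
\begin{tikzcd}
T\arrow[r,"c_w"]\arrow[d,"r_w"'] & T/w\arrow[d,"r_{e_w}"]\\
{j[|w|]}\arrow[r,"a_{|w|}"'] & {j[1].}
\end{tikzcd}
\end{equation}
\end{const}

\subsection{2-Segal objects}

\begin{defn}
A simplicial object is \emph{2-Segal} if it sends every square \eqref{eq:collapse} of lines to a pullback. A cyclic object $Y$ is \emph{2-Segal} if $Yj$ is. These objects span full subcategories $\tSeg_\Delta(\C)\subset\Fun(\Delta^\op,\C)$ and $\tSeg_\Lambda(\C)\subset\Fun(\Cyc,\C)$.
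\end{defn}

For the trail from $p$ to $q>p$ in $[n]$ this is the usual condition
\[
X_n\simeq X_{\{0,\dots,p,q,\dots,n\}}\times_{X_{\{p,q\}}}X_{\{p,\dots,q\}},
\]
and for empty trails it is unitality. We will use the following case of the pasting law.
\begin{itemize}
\item[$(*)$] Suppose the bottom map of a square is a product of maps, all but one of which are equivalences. Then the square is a pullback if and only if its projection to the remaining factor is.
\end{itemize}

\begin{lem}\label{lem:segal}
Let $B$ be $\Delta^\op$ or $\Cyc$, let $Y\colon B\to\C$, and put $X=Yj$. Then $X$ is 2-Segal if and only if, for every active $f\colon T\to S$, the square
\begin{equation}\label{eq:Q}
\begin{tikzcd}
Y(T)\arrow[r]\arrow[d] & Y(S)\arrow[d]\\
\prod_{s\in S}X_{|f^*s|}\arrow[r] & \prod_{s\in S}X_1
\end{tikzcd}
\end{equation}
induced by $f$ and the morphisms $r_{f^*s}$, $r_s$ and $a_{|f^*s|}$ is a pullback.
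\end{lem}

\begin{proof}
We first claim that $X$ is 2-Segal if and only if $Y$ sends all squares \eqref{eq:collapse} to pullbacks. For lines this is the definition. For a trail $w$ in a cycle, let $w'$ be the complementary trail. Then $r_w$ is the collapse of $w'$, and \eqref{eq:collapse} collapses $w$ and $w'$ in the two possible orders. Exchanging $w$ and $w'$ therefore transposes the square, up to isomorphism, so we may assume that $w'$ is non-empty. Choose an edge of $w'$ as closing edge. This exhibits the square as the image under $j$ of a square \eqref{eq:collapse} of lines. Every square of lines occurs in this way, which proves the claim.

By $(*)$, the square \eqref{eq:Q} for $f=c_w$ is a pullback if and only if $Y$ sends \eqref{eq:collapse} to one. It remains to pass from collapses to a general $f$. List the edges $s_1,\dots,s_n$ of $S$, and let $T_i$ be obtained from $S$ by replacing $s_1,\dots,s_i$ with $f^*s_1,\dots,f^*s_i$. In the cyclic case some $f^*s$ is non-empty, so each $T_i$ is a cycle. Then $f$ is the composite of the collapses $T=T_n\to\cdots\to T_0=S$, and \eqref{eq:Q} is a horizontal composite of $n$ squares. The bottom map of the square for $T_i\to T_{i-1}$ is the identity outside the factor $s_i$, and the projection to that factor is the image of a square \eqref{eq:collapse}. Now apply $(*)$.
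\end{proof}

\subsection{Diagrams of spans}

The monoidal and symmetric monoidal structures on $\Span(\C)$ are presented by Cartesian fibrations over $\Delta$ and $\Fin_*^\op$; see \cite[Chapter 10]{DK} and \cite[\S\S1.3--1.4]{Stern}. These fibrations are defined by specifying the maps into them, as we now recall.

Let $D$ be a category over $\Fin_*$, and call the non-base points of the image of $S\in D$ the \emph{edges} of $S$. The category $\Theta_D$ has objects $(f\colon T\to S,P)$, where $P$ is a set of edges of $S$. A morphism $(f,P)\to(f'\colon T'\to S',P')$ is a pair
\[
(h\colon T\to T',\ g\colon S'\to S)\quad\text{with}\quad f=gf'h,\quad P'\subset g^{-1}P.
\]
For $D=\Delta^\op$ we use the fibration over $\Delta$. In that case $P$ is instead a path in the line $S$, and $g^{-1}P$ means $g^*P$.

A lift of $D^\op$ to the fibration of spans is a functor $G\colon\Theta_D\to\C$ with two properties.
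\begin{enumerate}
\item[(a)] Each map $G(f,P)\to\prod_{s\in P}G(f,s)$ is an equivalence.
\item[(b)] For each chain $T_0\xrightarrow{f_1}\cdots\xrightarrow{f_k}T_k$ and each $P_k$, with preimages $P_i$ in $T_i$, the following map is an equivalence:
\[
G(f_k\cdots f_1,P_k)\to G(f_1,P_1)\times_{G(\id,P_1)}\cdots\times_{G(\id,P_{k-1})}G(f_k,P_k).
\]
\end{enumerate}
In \cite{DK}, (b) is phrased as a relative limit in the fibration presenting $(\C,\times)$. The fibers are powers of $\C$ and the transport functors, given by products, preserve limits. So the relative limit is computed by transport to a single fiber \cite[\S4.3.1]{HTT}, which gives (b). The lift sends $f\colon T\to S$ to the family of spans
\[
G(\id_T,f^{-1}s)\longleftarrow G(f,s)\longrightarrow G(\id_S,s),\qquad s\in S,
\]
and this is a Cartesian edge exactly when all the legs are equivalences. Morphisms of lifts are taken to be natural transformations of functors on $\Theta_D$.

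\begin{defn}
Let $\PP_D\subset\Theta_D$ be the full subcategory on the objects $(f,s)$ with $s$ a single edge. Let $\Sp(D)\subset\Fun(\PP_D,\C)$ be the full subcategory of those $G$ for which
\begin{equation}\label{eq:S}\tag{S}
\begin{tikzcd}
G(gh,s)\arrow[r]\arrow[d] & G(g,s)\arrow[d]\\
\prod_{t\in g^{-1}s}G(h,t)\arrow[r] & \prod_{t\in g^{-1}s}G(\id_U,t)
\end{tikzcd}
\end{equation}
is a pullback for all $T\xrightarrow{h}U\xrightarrow{g}S$ and $s\in S$. The horizontal maps are induced by $(h,\id)$ and the vertical ones by $(\id,g)$.
\end{defn}

\begin{lem}\label{lem:single}
Restriction to $\PP_D$ is an equivalence from the $\infty$-category of functors satisfying \textup{(a)} and \textup{(b)} to $\Sp(D)$.
\end{lem}

\begin{proof}
A morphism $(h,g)\colon(f,P)\to(f',s')$ factors uniquely through exactly one of the projections $(f,P)\to(f,s)$, namely the one with $s=g(s')$. So the comma category $(f,P)\downarrow\PP_D$ is a disjoint union, over $s\in P$, of categories with initial objects $(f,s)$. Hence right Kan extensions from $\PP_D$ exist and are precisely the functors satisfying (a). Restriction identifies them with $\Fun(\PP_D,\C)$ by \cite[4.3.2.15]{HTT}. Given (a), condition \eqref{eq:S} is (b) for $k=2$ and a single edge. It implies (b) for $k=2$ by taking products, and then for all $k$ by induction.
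\end{proof}

\subsection{Algebras and Calabi-Yau algebras}

An algebra is a lift that takes inert morphisms to Cartesian edges. (Reversing spans identifies $\Span(\C)$ with its opposite, so we need not distinguish algebras from coalgebras.) By Lemma \ref{lem:single}, the definitions read as follows.

\begin{defn}
For $B=\Delta^\op$ or $\Ass$, the $\infty$-category $\Alg_B(\C)$ of \emph{algebras in $\Span(\C)$} is the full subcategory of $\Sp(B)$ on those $G$ for which the maps
\begin{equation}\label{eq:I}\tag{I}
G(\id_T,f^*s)\longleftarrow G(f,s)\longrightarrow G(\id_S,s)
\end{equation}
are equivalences whenever $f\colon T\to S$ is inert.
\end{defn}

\begin{defn}\label{defn:cy}
Form $\Cyc_\diamond$ by adjoining a terminal object $\diamond$ to $\Cyc$. It lies over $\Fin_*$: the object $\diamond$ has one edge, which we omit from the notation, and $T\to\diamond$ sends every edge to it. A \emph{trace algebra} is an algebra together with a cocone from its cyclic bar construction to the monoidal unit. That is, it is an object of
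\[
\Alg_\Ass(\C)\times_{\Sp(\Cyc)}\Sp(\Cyc_\diamond)
\]
whose value at $\id_\diamond$ is terminal. Its \emph{pairing} is the span $A\times A\leftarrow Z\to *$ assigned to the morphism from the two-edge cycle $j[1]$ to $\diamond$. It is \emph{Calabi-Yau} if the pairing is \emph{non-degenerate}, meaning that it is the evaluation of a duality in $\Span(\C)$. We write $\Alg^\CY(\C)$ for the full subcategory of Calabi-Yau algebras.
\end{defn}

The next lemma is well known (cf.\ \cite{Haugseng} and \cite[\S3.1]{Stern}).

\begin{lem}\label{lem:pairing}
A span $A\times A\xleftarrow{(a,b)}Z\to *$ is non-degenerate if and only if $a$ and $b$ are equivalences.
\end{lem}

\begin{proof}
The diagonal span $A\times A\leftarrow A\to *$ and its reverse make $A$ self-dual. So the pairing is non-degenerate if and only if its mate $A\xleftarrow{a}Z\xrightarrow{b}A$ is invertible. This holds if $a$ and $b$ are equivalences. Conversely, let $A\xleftarrow{c}Z'\to A$ be an inverse. One composite shows that $c$ has a section, and hence so does its base change $p\colon Z\times_AZ'\to Z$. The other shows that $ap$ is an equivalence. Thus $p$ is an equivalence, and so is $a$. The same holds for $b$ by symmetry.
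\end{proof}

\section{Algebras in spans}

\subsection{The localization}

In this subsection $B$ is any of $\Delta^\op$, $\Ass$ and $\Cyc$. The projection $\pi\colon\PP_B\to B$, $(f\colon T\to S,s)\mapsto T$, is the Grothendieck construction of a functor $B^\op\to\Cat$, $T\mapsto\PP(T)$. The morphisms of the fiber $\PP(T)$ are those of the form $(\id_T,g)$, and $B$ acts by precomposition.

\begin{const}
Let $\TT(T)$ be the category whose objects are the trails in $T$, and whose morphisms $w\to w'$ are the factorizations $w=uw'v$. A morphism $h$ of $B$ acts on these categories by $h^*$. Let $\TT_B\to B$ be the Grothendieck construction. Thus a morphism $(T,w)\to(T',w')$ in $\TT_B$ is a morphism $h\colon T\to T'$ with a factorization $w=u\,(h^*w')\,v$.

Define $\rho_T\colon\PP(T)\to\TT(T)$ by $\rho_T(f,s)=f^*s$. For a morphism $g\colon(f,s)\to(f',s')$, write $g^*s=us'v$ in the unique way and apply $f'^*$ to this factorization. The functors $\rho_T$ are strictly natural in $T$, so they define $\rho\colon\PP_B\to\TT_B$ over $B$.

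Define $\ell\colon\TT_B\to\Delta^\op$ by $\ell(T,w)=[|w|]$, the ordered set of positions along $w$. A morphism $w=u\,(h^*w')\,v$ goes to the monotone map
\[
[|w'|]\to[|w|],\qquad i\mapsto |u|+|h^*(\text{the first $i$ edges of }w')|.
\]
Finally put $L=\ell\rho\colon\PP_B\to\Delta^\op$. Since $L$ only counts edges, it commutes with the functor $\PP_\Cyc\to\PP_\Ass$.
\end{const}

\begin{prop}\label{prop:adj}\leavevmode
\begin{enumerate}
\item Each $\rho_T$ has the fully faithful right adjoint $w\mapsto(c_w,e_w)$.
\item The functor $\ell$ has the fully faithful right adjoint $R\colon[k]\mapsto(j[k],w_k)$. The unit at $(T,w)$ is given by $r_w$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\rho_T(c_w,e_w)=w$ and $\ell(j[k],w_k)=[k]$. So it suffices to show that $\rho_T$ and $\ell$ are bijective on morphisms from any object into these objects. The counits are then identities.

(1) A morphism $(f,s)\to(c_w,e_w)$ is a morphism $g\colon T/w\to S$ with $gc_w=f$ and $e_w\in g^*s$. We must show that each factorization $f^*s=uwv$ comes from exactly one $g$. The edges of $T/w$ other than $e_w$ are those of $T$ outside $w$. As sequences of edges, we are therefore forced to take
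\[
g^*s=u\,e_w\,v,\qquad g^*t=f^*t\quad(t\neq s).
\]
For roses this defines $g$. For lines and cycles, the images under $f^*$ of the edges of $S$ are consecutive pieces of one trail in $T$, which for cycles is a full turn beginning with $f^*s$. Substituting $e_w$ for the given occurrence of $w$ yields a non-empty trail, respectively a full turn, in $T/w$. Its corresponding pieces define $g$, on vertices as well as on edges.

(2) By \eqref{eq:rep}, a morphism $(T,w)\to(j[k],w_k)$ is a factorization $w=u\,p_1\cdots p_k\,v$. This is a weakly increasing sequence of $k+1$ positions along $w$, that is, a monotone map $[k]\to[|w|]$. The identity map corresponds to $r_w$.
\end{proof}

We need two general facts. First, if a functor has a fully faithful right adjoint, then precomposition with it is fully faithful, with essential image the functors that invert the units \cite[5.2.7.12]{HTT}. Second, the Grothendieck construction of a functor $F\colon D^\op\to\Cat$ is its oplax colimit \cite[\S7]{GHN}. This means that, naturally in $F$,
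\begin{equation}\label{eq:oplax}
{\textstyle\int} F\simeq\colim_{U\to V}\ D_{/U}\times F(V),
\end{equation}
where the colimit is formed in $\infty$-categories over the twisted arrow category of $D$. On $\{W\to U\}\times F(V)$, the map to $\int F$ is the transport $F(V)\to F(W)$.

\begin{cor}\label{cor:loc}
Both functors
\[
\Fun(\Delta^\op,\C)\xrightarrow{\ \ell^*\ }\Fun(\TT_B,\C)\xrightarrow{\ \rho^*\ }\Fun(\PP_B,\C)
\]
are fully faithful. A functor lies in the essential image of $\rho^*$ if it inverts the units of Proposition \ref{prop:adj}(1), and in that of $\ell^*$ if it inverts the units of Proposition \ref{prop:adj}(2).
\end{cor}

\begin{proof}
The first fact applies to $\ell$ and to each $\rho_V$. By \eqref{eq:oplax}, $\rho^*$ is the limit of the fully faithful functors
\[
\Fun\bigl(B_{/U},\Fun(\TT(V),\C)\bigr)\to\Fun\bigl(B_{/U},\Fun(\PP(V),\C)\bigr).
\]
So it is fully faithful, and $G$ lies in its image if every composite $\PP(V)\to\PP(W)\xrightarrow{G}\C$ factors through $\rho_V$. By naturality of $\rho$, this holds once each $G|_{\PP(W)}$ factors through $\rho_W$.
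\end{proof}

\subsection{Algebra conditions}

Now let $B$ be $\Delta^\op$ or $\Ass$.

\begin{lem}\label{lem:descend}
Every $G\in\Alg_B(\C)$ is equivalent to $XL$ for a simplicial object $X$.
\end{lem}

\begin{proof}
By \eqref{eq:I}, the bottom map of the pullback \eqref{eq:S} is an equivalence if $h$ is inert, and the right map is one if $g$ is inert. Hence $G$ inverts
\begin{enumerate}
\item[(i)] $(gh,s)\to(g,s)$ when $h$ is inert, and
\item[(ii)] $(gh,s)\to(h,g^*s)$ when $g$ is inert.
\end{enumerate}
Let $w=f^*s$. The unit $(f,s)\to(c_w,e_w)$ is given by a morphism $g$ with $g^*s=e_w$. Both $r_s$ and $r_sg=r_{e_w}$ are inert, so in
\[
(r_sf,w_1)\longrightarrow(f,s)\longrightarrow(c_w,e_w)
\]
the first morphism and the composite are of type (ii). Thus $G$ inverts the unit, and $G\simeq\overline G\rho$ by Corollary \ref{cor:loc}.

For a trail $w$ of length $k$, the unit $(T,w)\to(j[k],w_k)$ is the image under $\rho$ of $(a_kr_w,w_1)\to(a_k,w_1)$, which is of type (i). So $\overline G\simeq X\ell$, again by Corollary \ref{cor:loc}.
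\end{proof}

\begin{thm}\label{thm:alg}
For $B=\Delta^\op$ and for $B=\Ass$, the functor $X\mapsto XL$ is an equivalence
\[
\tSeg_\Delta(\C)\simeq\Alg_B(\C).
\]
\end{thm}

\begin{proof}
By Corollary \ref{cor:loc} and Lemma \ref{lem:descend}, it remains to show that $XL$ is an algebra if and only if $X$ is 2-Segal. Condition \eqref{eq:I} always holds, since $L$ sends both morphisms to the identity of $[1]$. In \eqref{eq:S}, write $g^*s=t_1\cdots t_n$ and $m_i=|h^*t_i|$. The square becomes
\[
\begin{tikzcd}
X_{m_1+\cdots+m_n}\arrow[r]\arrow[d] & X_n\arrow[d]\\
\prod_iX_{m_i}\arrow[r] & \prod_iX_1.
\end{tikzcd}
\]
This is \eqref{eq:Q} for the active morphism $f$ of lines that divides the $i$th edge into $m_i$ edges. Every active $f$ occurs, by taking $h=j(f)$ and $g=a_n$. Lemma \ref{lem:segal} finishes the proof.
\end{proof}

\begin{rmk}
In \cite[\S2.1]{Stern}, condition \eqref{eq:I} is replaced by the inversion of a larger class $E$ of morphisms $(f,P)\to(f',P')$. This defines the same subcategory. A morphism in $E$ matches the edges of $P'$ with those of $P$, and $L$ sends each resulting $(f,s)\to(f',s')$ to an identity. So every algebra inverts it, by (a) and Lemma \ref{lem:descend}.
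\end{rmk}

\section{Calabi-Yau algebras in spans}

\subsection{Conditions on traces}

In this section $j$ denotes the inclusion $\Delta^\op\to\Cyc$. Consider the comma $\infty$-category of triples $(X,Y,\epsilon)$, where $X$ is a simplicial object, $Y$ is a cyclic object, and $\epsilon\colon Yj\to X$. For $f\colon T\to S$ in $\Cyc$, composing the square \eqref{eq:Q} of $Y$ with $\epsilon$ gives a square
\begin{equation}\label{eq:trace}
\begin{tikzcd}
Y(T)\arrow[r]\arrow[d,"{(\epsilon\circ Y(r_{f^*s}))_s}"'] & Y(S)\arrow[d,"{(\epsilon\circ Y(r_s))_s}"]\\
\prod_{s\in S}X_{|f^*s|}\arrow[r] & \prod_{s\in S}X_1.
\end{tikzcd}
\end{equation}

\begin{prop}\label{prop:trace}
The $\infty$-category of trace algebras is equivalent to the full subcategory of triples $(X,Y,\epsilon)$ for which $X$ is 2-Segal and all squares \eqref{eq:trace} are pullbacks.
\end{prop}

\begin{proof}
The category $\PP_{\Cyc_\diamond}$ consists of $\PP_\Cyc$, a copy of $\Cyc$ formed by the objects $T\to\diamond$, and the object $\id_\diamond$. No morphism other than the identity leaves $\id_\diamond$. So the functors with terminal value there are the right Kan extensions from the full subcategory $\MM$ on the other objects, and we may restrict to $\MM$.

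In $\MM$, a morphism from $T\to\diamond$ to $z\in\PP_\Cyc$ is a morphism $T\to\pi(z)$ of cycles, and there are none in the other direction. Thus $\MM$ is the Grothendieck construction over $[1]$ of the functor $\pi\colon\PP_\Cyc\to\Cyc$. By \eqref{eq:oplax} it is the mapping cylinder
\[
\MM\simeq\Cyc\amalg_{\PP_\Cyc\times\{0\}}(\PP_\Cyc\times[1]).
\]
A functor on $\MM$ therefore consists of a cyclic object $Y$, a functor $G$ on $\PP_\Cyc$, and a transformation $\tau\colon Y\pi\to G$. In a trace algebra, $G$ is restricted from an object of $\Alg_\Ass(\C)$. By Theorem \ref{thm:alg}, that object amounts to a 2-Segal $X$, and then $G=XL$.

Write $\pi=q\rho$, where $q\colon\TT_\Cyc\to\Cyc$ is the projection, and note that $qR=j$. The functor $\rho^*$ is fully faithful, and $\ell\dashv R$ induces $R^*\dashv\ell^*$. Hence, naturally in $X$ and $Y$,
\[
\operatorname{Map}(Y\pi,XL)\simeq\operatorname{Map}(Yq,X\ell)\simeq\operatorname{Map}(Yj,X).
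\]
This identifies the comma $\infty$-category of triples $(X,Y,\tau)$ with that of triples $(X,Y,\epsilon)$. By the description of the unit in Proposition \ref{prop:adj}(2), we have $\tau_{(f,s)}=\epsilon\circ Y(r_{f^*s})$.

It remains to impose \eqref{eq:S}. For two morphisms of $\Cyc$ it holds because $XL$ is an algebra. For $g=\id_\diamond$ it is trivial. For $T\to S\to\diamond$ it is the square \eqref{eq:trace}.
\end{proof}

\subsection{Non-degeneracy}

\begin{lem}\label{lem:nondeg}
A trace algebra $(X,Y,\epsilon)$ is Calabi-Yau if and only if $\epsilon$ is an equivalence.
\end{lem}

\begin{proof}
The pairing is $X_1\times X_1\leftarrow Y(j[1])\to *$, with components $\epsilon_1\circ Y(r_e)$ for the two edges $e$ of $j[1]$. Each $r_e$ is an automorphism of $j[1]$. By Lemma \ref{lem:pairing}, the pairing is non-degenerate if and only if $\epsilon_1$ is an equivalence.

Now take $f=a_k$ in \eqref{eq:trace}, for any $k\geq0$. On the factor of the closing edge, the bottom map is the identity. By $(*)$, the projection to the other factor,
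\[
\begin{tikzcd}
{Y(j[k])}\arrow[r]\arrow[d,"\epsilon_k"'] & {Y(j[1])}\arrow[d,"\epsilon_1"]\\
X_k\arrow[r] & X_1,
\end{tikzcd}
\]
is a pullback. So if $\epsilon_1$ is an equivalence, then every $\epsilon_k$ is.
\end{proof}

\begin{thm}\label{thm:cy}
The functor $Y\mapsto(Yj,Y,\id)$ is an equivalence
\[
\tSeg_\Lambda(\C)\simeq\Alg^\CY(\C).
\]
\end{thm}

\begin{proof}
This functor identifies cyclic objects with the triples in which $\epsilon$ is an equivalence. By Proposition \ref{prop:trace} and Lemma \ref{lem:nondeg}, Calabi-Yau algebras correspond to those $Y$ for which $Yj$ is 2-Segal and the squares \eqref{eq:Q} are pullbacks. The second condition follows from the first by Lemma \ref{lem:segal}.
\end{proof}

\subsection{Comparison with \texorpdfstring{$\Ass_\CY$}{AssCY}}\label{sec:asscy}

Both theorems are now proved. This last subsection relates Definition \ref{defn:cy} to the encoding used in \cite[\S3]{Stern}. As there, we assume that $\C$ has small limits.

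The category $\Ass_\CY$ is obtained from $\Ass$ by adding an object $\diamond$. A morphism $T\to\diamond$ is a cyclically ordered set of edges of $T$, which we call its \emph{support}. Empty supports must be allowed for composition to be defined. However, the localization functor of \cite[\S3.2]{Stern} sends a support to an object of $\Lambda$, so it is defined only for non-empty ones.

Accordingly, let $\NN\subset\PP_{\Ass_\CY}$ be the full subcategory omitting the morphisms with empty support and, as before, $\id_\diamond$. Let $\mathcal A\subset\Fun(\NN,\C)$ be the full subcategory of functors that satisfy \eqref{eq:I}, satisfy \eqref{eq:S} whenever its terms are defined, and have non-degenerate pairing.

\begin{prop}
Restriction is an equivalence $\mathcal A\simeq\Alg^\CY(\C)$. Hence $\mathcal A\simeq\tSeg_\Lambda(\C)$.
\end{prop}

\begin{proof}
Identify cycles with the morphisms $T\to\diamond$ of full support, and let $\NN_0\subset\NN$ be the full subcategory on these and $\PP_\Ass$. If $\gamma\colon T\to\diamond$ has support $T_0$, the inclusion $i\colon T_0\to T$ gives a morphism $\gamma i\to\gamma$, which is a coreflection of $\gamma$ into $\NN_0$. The inert projection $T\to T_0$ gives it a retraction, of type (i) in the proof of Lemma \ref{lem:descend}. So every $G\in\mathcal A$ inverts the coreflections.

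Functors inverting the coreflections are equivalent, by restriction, to functors on $\NN_0$. If such a functor is an algebra $XL$ on $\PP_\Ass$, its square \eqref{eq:S} for $T\to S\to\diamond$ is unchanged on replacing $T$ and $S$ by their supports. Thus $\mathcal A$ consists of the functors on $\NN_0$ that satisfy the conditions of Definition \ref{defn:cy}.

It remains to compare the data. No morphism leads from $\PP_\Ass$ to a cycle. So, by right Kan extension, extending $G\colon\PP_\Ass\to\C$ to $\NN_0$ amounts to giving a cyclic object $Y$ and a natural map $Y(T)\to\lim_{T\downarrow\PP_\Ass}G$. The same holds for $\MM$, with $\PP_\Cyc$ in place of $\PP_\Ass$. An object of $T\downarrow\PP_\Ass$ is a factorization $T\to T'\to S'\to\diamond$ with a chosen edge in the support of $S'$. The category $T\downarrow\PP_\Cyc$ is the full subcategory where $T'$ and $S'$ have full support, and passing to supports is right adjoint to its inclusion. Hence the two limits agree.
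\end{proof}

\begin{rmk}
If empty supports are kept, restriction to $\Alg^\CY(\C)$ is not essentially surjective when $\C$ is the $\infty$-category of spaces. Since $|\Lambda|\simeq BS^1$ \cite{Connes}, a space with a circle action is a cyclic space $Y$ that inverts all morphisms. Such a $Y$ is 2-Segal. Suppose its Calabi-Yau algebra extends to some $G\in\Sp(\Ass_\CY)$, and let $\emptyset$ be the rose without edges. Then $G(\emptyset\to\diamond)$ is the vertex of a cone over $Y$. By \eqref{eq:S} for $\emptyset\to T\to\diamond$, each leg of this cone is a base change of the equivalence $\prod_{t\in T}X_0\to\prod_{t\in T}X_1$. So $Y$ is constant and the action is trivial. This fails for the circle acting on itself by rotation. The comparison between trace algebras and $\Ass_\CY$ in \cite[\S1.2]{Stern} therefore cannot hold with empty supports included. Theorem \ref{intro2} itself is unaffected.
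\end{rmk}

\end{document}
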